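\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Problem}[Theorem]{Problem}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\UU}{\mathbb U}
\newcommand{\WW}{\mathbb W}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{Deformations of fibrations over non-uniruled varieties}
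\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $g:X\to Y$ be a fibration of complex projective varieties with rational singularities, with $Y$ not uniruled. We prove that $g$ extends to every deformation of $X$ to which the pullback of an ample line bundle extends. Any other failure to deform is caused by two families of abelian varieties with a common unitary factor. Koll\'ar asserted that these families become constant on a finite cover. We show that this holds when $\dim Y\le 4$ and fails when $\dim Y=5$.
\end{abstract}

\section{Introduction}

A fibration $g:X\to Y$ need not survive a small deformation of $X$. It does survive if $R^1g_*\cO_X=0$, by work of Horikawa and Ran \cite{Ho,Ra}. It also survives if $X$ is smooth and $Y$ is a curve of genus at least $2$, by the theorem of Siu and Beauville \cite{Si,Ca}.

There are two classical ways for a fibration to disappear. A rational elliptic surface loses its pencil when the nine blown-up points are moved; here the base is covered by rational curves. A product $A_1\times A_2$ of abelian varieties loses its projections when it is deformed to a simple abelian variety. Once the first phenomenon is excluded, we are left with the following question.

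\begin{Problem}\label{problem}
Let $g:X\to Y$ be a fibration, with arbitrary fibres, over a variety that is not uniruled. To which deformations of $X$ does $g$ extend, and which fibrations can disappear?
\end{Problem}

The closest earlier work is by Koll\'ar. He stated an alternative \cite[Theorem 33]{Ko2} according to which products of abelian varieties account for all the exceptions: either $g$ extends to every deformation, or $Y$ has a quasi-\'etale cover $Z\times A_2$ over which $g$ factors through $Z\times A_2\times A_1$. We will see that this alternative is false, even when $X$, $Y$ and $g$ are smooth. For $K$-torsion total spaces, where the base is typically uniruled, the analogous question is studied in \cite{Ko2} and in the recent paper \cite{BDF}.

In this paper we solve Problem \ref{problem} for varieties with rational singularities. In the next four statements, \emph{$g:X\to Y$ is a fibration of projective varieties with rational singularities and $Y$ is not uniruled.} We write $F_y$ for a resolution of the fibre over a general point $y$.

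\begin{Theorem}\label{main1}
Let $\cX\to(S,0)$ be a deformation of $X$. Then $g$ extends to a morphism $\cX\to\cY$ with $\cY$ projective over $S$ if and only if $g^*A$ extends to $\cX$ for some ample line bundle $A$ on $Y$.
\end{Theorem}

In particular, a semiample line bundle whose associated fibration is as above stays semiample, up to numerical equivalence, wherever it deforms. The second theorem describes the fibrations that can disappear.

\begin{Theorem}\label{main2}
At least one of the following holds:
\begin{enumerate}
\item $g$ extends to every deformation of $X$.
\item A resolution of a quasi-\'etale cover of $Y$ has a dense Zariski open subset $Y^*$ with a smooth projective morphism $h:Y^*\to Z$ whose fibres $A_{2,z}$ are abelian varieties. Moreover, there is an abelian scheme $A_1\to Z$ such that
\begin{enumerate}
\item $A_{1,h(y)}$ is an isogeny factor of $\operatorname{Alb}(F_y)$ for general $y$;
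\item some nonzero unitary local system on $Z$ embeds in $H^1(A_{1,z},\CC)$ with Hodge type $(0,1)$ and in $H^1(A_{2,z},\CC)$ with Hodge type $(1,0)$.
\end{enumerate}
\end{enumerate}
\end{Theorem}

\begin{Corollary}\label{cor-stable}
The fibration $g$ extends to every deformation of $X$ in each of the following cases:
\begin{enumerate}
\item a resolution of $Y$ is of general type;
\item $h^2(X,\cO_X)=h^2(Y,\cO_Y)$, for instance if $H^2(X,\cO_X)=0$;
\item $\pi_1(Y_\reg)$ is finite;
\item $Y$ is smooth with nonzero topological Euler characteristic.
\end{enumerate}
\end{Corollary}

In small dimensions we recover Koll\'ar's products. This range includes all elliptic fibrations, which are the main subject of \cite{Ko2}.

\begin{Corollary}\label{cor-product}
Suppose that $\dim Y\le4$ or $h^1(F_y,\cO)\le3$, and that $g$ does not extend to some deformation of $X$. Then $Y$ has a quasi-\'etale cover $\tilde Y\cong Z\times A_2$ with $A_2$ an abelian variety of positive dimension. Moreover, the main component of $X\times_Y\tilde Y$ has a rational map to an abelian variety which is nonconstant on the general fibre over $\tilde Y$.
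\end{Corollary}

Both bounds are sharp.

\begin{Theorem}\label{main3}
There is a smooth fibration $g:X\to Y$ of smooth projective varieties, with $\dim Y=5$ and abelian fourfolds as fibres, such that:
\begin{enumerate}
\item $Y$ contains no rational curve;
\item no quasi-\'etale cover of $Y$ is a product with an abelian factor of positive dimension;
\item $g$ does not extend to a certain smooth projective deformation of $X$.
\end{enumerate}
\end{Theorem}

The example uses the non-rigid abelian schemes found by Faltings \cite{Fa} and classified by M.-H. Saito \cite{Sa}. Pereira and Touzet \cite{PT} observed that these carry flat foliations with infinite monodromy.

\medskip

Let us describe the proofs. The obstructions to extending $g$ are derivations $\cO_Y\to R^1g_*\cO_X$ (cf.\ \cite{BHPS}). As in \cite{Ko2}, we compare the positivity of $\Omega_Y$ with the negativity of $R^1g_*\cO_X$. This turns a nonzero obstruction into a vector field on $Y_\reg$ with coefficients in a unitary local system. The local system can have infinite monodromy, so we cannot reduce to an ordinary vector field on a finite cover.

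For the same reason, the usual theorem on lifting vector fields to a resolution does not apply. Our main step is to prove such a lifting theorem for twisted vector fields. We show that their formal flows preserve regular pluricanonical forms, so that they lift to the canonical modification of a cover of $Y$, and from there to a resolution. On the resolution we use the structure theory of foliations due to Loray, Pereira and Touzet \cite{LPT,PT}.

Section \ref{sec-prelim} collects the results we need. Section \ref{sec-structure} produces the twisted vector field and Section \ref{sec-geometry} studies it. Section \ref{sec-examples} contains the proof of Theorem \ref{main3}, and shows that the assumption on the singularities of $Y$ cannot be dropped. The remaining statements are deduced in Section \ref{sec-cor}. The deformation theory is in the Appendix.

\subsection{Notation}

We work over $\CC$ and use GAGA freely. A \emph{fibration} is a morphism $g:X\to Y$ of normal projective varieties with $g_*\cO_X=\cO_Y$. We put $k=\dim Y$ and assume $k\ge1$. A \emph{quasi-\'etale cover} is a finite surjective morphism of normal varieties which is \'etale in codimension one. A Zariski open subset is \emph{big} if its complement has codimension at least two.

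A \emph{deformation} of $X$ is a flat proper morphism of complex spaces $\cX\to(S,0)$ with an identification $\cX_0\cong X$. The base is an arbitrary germ, possibly non-reduced. We say that $g$ \emph{extends} to $\cX$ if there are a deformation $\cY\to(S,0)$ of $Y$ and an $S$-morphism $\cX\to\cY$ restricting to $g$.

Let $\cV$ be a coherent sheaf on $Y$. We identify derivations $\delta:\cO_Y\to\cV$ with homomorphisms $\Omega_Y\to\cV$. We say that $\delta$ \emph{acts on} a line bundle $A$ if there is a $\CC$-linear map of sheaves $\delta_A:A\to A\otimes\cV$ with
$$\delta_A(fa)=f\,\delta_A(a)+a\otimes\delta(f).$$

\section{Preliminaries}\label{sec-prelim}

In the first two subsections, $g:X\to Y$ is a fibration of varieties with rational singularities and $\cV=R^1g_*\cO_X$.

\subsection{The first direct image}

\begin{Lemma}\label{lem-V}
The sheaf $\cV$ is torsion free, the maps $H^i(Y,\cO_Y)\to H^i(X,\cO_X)$ are injective, and $H^1(X,\CC)\to H^1(X,\cO_X)$ is surjective.
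\end{Lemma}

\begin{proof}
Choose resolutions $\mu:X'\to X$ and $\pi:Y'\to Y$ such that $g$ lifts to a morphism $g':X'\to Y'$ which is smooth outside a normal crossing divisor of $Y'$. Then $R^1g'_*\cO_{X'}$ is locally free \cite[Theorem 2.6]{Ko1}. Since $X$ has rational singularities, $\cV=R^1(\pi g')_*\cO_{X'}$. Since $R^1\pi_*\cO_{Y'}=0$, the Leray spectral sequence embeds $\cV$ in the torsion free sheaf $\pi_*R^1g'_*\cO_{X'}$.

The second assertion holds for $g'$ by Hodge theory, and $\mu$ and $\pi$ do not change the cohomology of the structure sheaf. Finally, the exponential sequence embeds $R^1\mu_*\ZZ$ in $R^1\mu_*\cO_{X'}=0$. Thus $H^1(X,\CC)=H^1(X',\CC)$, which surjects onto $H^1(X',\cO_{X'})=H^1(X,\cO_X)$.
\end{proof}

\subsection{Obstructions}

The next proposition is proved in the Appendix. Its first part is essentially contained in \cite{BHPS}.

\begin{Proposition}\label{prop-obs}
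Let $\cX\to(S,0)$ be a deformation of $X$.
\begin{enumerate}
\item If every derivation $\cO_Y\to\cV$ is zero, then $g$ extends to $\cX$.
\item Let $A$ be ample on $Y$ and suppose that $g^*A$ extends to $\cX$. If every derivation $\cO_Y\to\cV$ acting on $A$ is zero, then $g$ extends to $\cX\to\cY$, where $\cY$ is projective over $S$ and is polarized by an extension of a power of $A$.
\end{enumerate}
\end{Proposition}

\subsection{Variations of weight one}

Let $\HH$ be a polarized integral variation of Hodge structure, of types $(1,0)$ and $(0,1)$, on a smooth quasi-projective variety. We use the following facts \cite{Sc,De2}. The local monodromies of $\HH$ are quasi-unipotent. The Hodge components of a flat section of $\HH_\CC$ or of $\operatorname{End}\HH_\CC$ are flat (the theorem of the fixed part). The local system $\HH_\CC$ is semisimple, its isotypical components are complex subvariations, and every irreducible factor underlies a polarizable complex variation.

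Suppose that a local subsystem $\UU\subset\HH_\CC$ has a single Hodge type at one point. The flat hermitian form of the polarization is definite on $\UU$, so $\UU$ is unitary. The orthogonal projector onto $\UU$ is flat and has type $(0,0)$ at one point, hence everywhere. Therefore $\UU$ has the same Hodge type at every point.

For irreducible $\UU\subset\HH_\CC$, consider the sum of the isotypical components of all its conjugates $\UU^\sigma$, $\sigma\in\operatorname{Aut}\CC$. This sum is defined over $\QQ$. We denote the resulting rational subvariation by $\WW(\UU)$.

The following lemma refines an argument of Deligne \cite[\S4.2]{De1}.

\begin{Lemma}\label{lem-eight}
If $\HH_\CC$ contains an irreducible local system $\UU$ with a single Hodge type and infinite monodromy, then $\rk\HH\ge8$.
\end{Lemma}

\begin{proof}
If every $\UU^\sigma$ were unitary, the monodromy of $\WW(\UU)$ would be bounded and integral, hence finite. So some $\UU^\sigma$ is not unitary. A polarizable complex variation of rank one is unitary, so $\rk\UU\ge2$.

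The subsystems $\UU$ and $\overline\UU\cong\UU^\vee$ have opposite Hodge types, so $\HH_\CC$ contains $\UU\oplus\UU^\vee$. It therefore also contains $\UU^\sigma\oplus(\UU^\sigma)^\vee$, which has no unitary factor. Hence $\rk\HH\ge4\rk\UU\ge8$.
\end{proof}

\subsection{Varieties that are not uniruled}

\begin{Theorem}[Miyaoka \cite{Mi}]\label{miyaoka}
Let $Y$ be a normal projective variety which is not uniruled. Let $C$ be a general complete intersection curve cut out by sufficiently high multiples of an ample divisor. Then $\Omega_Y|_C$ is nef.
\end{Theorem}

A projective manifold which is not uniruled has pseudoeffective canonical bundle \cite{BDPP}, so the following results apply to it. The first two are due to Loray, Pereira and Touzet \cite{LPT} and are stated in \cite[Theorem 2.2]{PT}. The third is the structure theorem of \cite[Section 3]{PT}.

\begin{Theorem}\label{foliations}
Let $M$ be a projective manifold which is not uniruled.
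\begin{enumerate}
\item If $L$ is a pseudoeffective line bundle, a nonzero section of $\bigwedge^rT_M\otimes L^{-1}$ has no zeros.
\item A saturated subsheaf $\cG\subset T_M$ with $c_1(\cG)=0$ is a regular foliation and a direct summand of $T_M$.
\item If also $c_2(\cG)=0$, then a finite \'etale cover of $M$ has a dense Zariski open subset with a proper fibration whose general fibres are abelian varieties, and $\cG$ is tangent to the fibres.
\end{enumerate}
Here Chern classes are taken in real cohomology.
\end{Theorem}

\section{Structure of the obstruction}\label{sec-structure}

In this section and the next, $X$ and $Y$ have rational singularities and $Y$ is not uniruled. Let $X'\to X$ be a resolution and $f:X'\to Y$ the composite, so that $\cV=R^1f_*\cO_{X'}$. Let $Y^\circ\subset Y_\reg$ be a dense Zariski open subset over which $f$ is smooth. Put $\HH=R^1f_*\ZZ|_{Y^\circ}$, polarized by a Hodge metric on $X'$. Over $Y^\circ$ we have $\cV=H^{0,1}$, with its Hodge norm.

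\begin{Lemma}\label{lem-bounded}
The Hodge norm of a local section of $\cV$ is locally bounded on $Y$.
\end{Lemma}

\begin{proof}
Over a Stein open set $V\subset Y$, the section is represented by a smooth $\bar\partial$-closed $(0,1)$-form $\beta$ on $f^{-1}(V)$. Harmonic representatives minimize the $L^2$ norm. So the Hodge norm at $y$ is at most a constant times $\|\beta|_{f^{-1}(y)}\|_{L^2}$. This is bounded over compact subsets of $V$, since $f$ is proper and its smooth fibres have equal volume.
\end{proof}

The curvature argument in the next proof is the one behind Fujita's decomposition theorem \cite{Fu}.

\begin{Proposition}\label{prop-flat}
Let $\delta:\cO_Y\to\cV$ be a nonzero derivation. Then there are a unitary local system $\UU$ on $Y_\reg$ and an $\cO$-linear map $p:\cV|_{Y_\reg}\to\UU\otimes\cO$ such that $p\circ\delta\ne0$ and $\UU|_{Y^\circ}$ is a subsystem of $\HH_\CC$ of type $(0,1)$.
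\end{Proposition}

\begin{proof}
Since $\cV$ is torsion free, $\delta$ is nonzero at the generic point and $\cV$ is locally free on a big open set. Take $C$ as in Theorem \ref{miyaoka} and put $C^\circ=C\cap Y^\circ$. We can assume the following.
\begin{itemize}
\item $Y$ is smooth and $\cV$ is locally free along $C$, and $\delta|_C\neq0$.
\item $C$ meets every divisorial component of $Y\setminus Y^\circ$, transversally and at general points.
\item $\pi_1(C^\circ)\to\pi_1(Y^\circ)$ is surjective, by the Lefschetz theorem \cite{GM}.
\end{itemize}
Let $\cQ\neq0$ be the image of $\Omega_Y|_C\to\cV|_C$. It is a quotient of a nef bundle, so $\deg\cQ\ge0$.

On smooth sections of $H^{0,1}$ the Gauss--Manin connection is $D+\bar\theta$. Here $D$ is the Chern connection and $\bar\theta$ is the adjoint of the Higgs field. Where $\cQ$ is a subbundle, let $b$ be its second fundamental form. By Griffiths' formula, the curvature of $\det\cQ$ is a negative multiple of $\|\bar\theta|_\cQ\|^2+\|b\|^2$.

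Let $\sigma$ be a local generator of $\det\cQ$. Then $\log\|\sigma\|$ is subharmonic outside a finite set. By Lemma \ref{lem-bounded} it is bounded above, so it extends subharmonically. The Laplacians of these functions define a positive measure on $C$, whose mass is a positive multiple of $-\deg\cQ$. The measure is therefore zero, and each $\log\|\sigma\|$ is harmonic, also at the points of $C\setminus C^\circ$.

It follows that $\cQ$ is a subbundle over $C^\circ$ with $b=0$ and $\bar\theta|_\cQ=0$. So $\cQ|_{C^\circ}=\UU_C\otimes\cO$ for a local subsystem $\UU_C\subset\HH_\CC|_{C^\circ}$ of type $(0,1)$.

We claim that $\UU_C$ has trivial monodromy at each puncture. Choose a multivalued flat orthonormal frame of eigenvectors of the local monodromy. The coefficients of a section of $\cQ$ in this frame are bounded. A coefficient belonging to an eigenvalue different from $1$ therefore tends to $0$ at the puncture. If there were such an eigenvalue, $\|\sigma\|$ would tend to $0$. This is impossible since $\log\|\sigma\|$ is harmonic.

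By the surjectivity on fundamental groups, $\UU_C$ is the restriction of a subsystem $\UU\subset\HH_\CC$. It has type $(0,1)$ at one point, hence everywhere. Its monodromy around each divisorial component of $Y\setminus Y^\circ$ is trivial, so it extends to $Y_\reg$.

The flat orthogonal projector $\HH_\CC\to\UU$ kills $H^{1,0}$. It induces a holomorphic map $p:\cV\to\UU\otimes\cO$ over $Y^\circ$ which does not increase norms. By Lemma \ref{lem-bounded} and Riemann's extension theorem, $p$ extends to $Y_\reg$. It is the identity on $\cQ|_{C^\circ}$, so $p\circ\delta\ne0$.
\end{proof}

\section{Geometry of twisted vector fields}\label{sec-geometry}

We keep the notation of Proposition \ref{prop-flat} and put
$$\varphi=p\circ\delta\in H^0(Y_\reg,T_Y\otimes\UU).$$
We first lift $\varphi$ to a smooth model. The use of the formal exponential of a derivation to prove its regularity goes back to Seidenberg \cite{Se}.

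\begin{Proposition}\label{prop-lift}
There are a quasi-\'etale cover $Y_1\to Y$ and a projective resolution $M\to Y_1$ such that $\UU$ extends to a local system on $M$ and $\varphi$ extends to a holomorphic section of $T_M\otimes\UU$.
\end{Proposition}

\begin{proof}
By Selberg's lemma, the monodromy group of $\UU$ becomes torsion free on a finite \'etale cover $Y_1^\circ$ of $Y_\reg$. Let $Y_1$ be the normalization of $Y$ in this cover, so that $Y_1^\circ\subset Y_1$ is big. Let $\pi:Y'\to Y_1$ be any projective resolution. The monodromy of $\UU$ around a divisor of $Y'$ is unitary and quasi-unipotent. It has finite order and is therefore trivial. Thus $\UU$ extends to $Y'$.

\medskip
\emph{Step 1. Let $V\subset Y_1$ be open. Every holomorphic section of $\UU^{\otimes j}$ over $V\cap Y_1^\circ$ extends to $\pi^{-1}(V)$.}

The square of its norm is plurisubharmonic. On a normal space, a plurisubharmonic function defined outside an analytic subset of codimension at least two is locally bounded above \cite{GR}. So the section is locally bounded on $\pi^{-1}(V)$, and it extends.

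\medskip
\emph{Step 2. Let $V\subset Y_1$ be Zariski open and let $s\in H^0(\pi^{-1}(V),NK_{Y'})$. Then the Lie derivative $L_\varphi s$ is a holomorphic section of $NK_{Y'}\otimes\UU$ on $\pi^{-1}(V)$.}

Fix $x\in\pi^{-1}(V)$. Let $R=\CC\{x_1,\dots,x_k\}$ be the analytic local ring of $Y'$ at $x$, and let $B\subset R$ be the algebraic local ring of $Y_1$ at $\pi(x)$. Let $\lambda$ be a flat section of $\UU^\vee$ near $x$ and put $v=\langle\lambda,\varphi\rangle$. We have to show that $L_vs$ is holomorphic at $x$.

Using the flat connection, we can apply $\varphi$ repeatedly to a function $a\in B$. This gives sections $\varphi^j(a)$ of $\UU^{\otimes j}$, to which Step 1 applies. Hence
$$v^j(a)=\langle\lambda^{\otimes j},\varphi^j(a)\rangle\in R\qquad\text{for all }j\ge0.$$
Taking $j=1$ and letting $a$ run through a transcendence basis, we see that $v$ is meromorphic. So $\Psi=\exp(tv)$ is an injective ring homomorphism $\CC(Y_1)\to(\Frac R)[[t]]$. It maps $B$ into $R[[t]]$, and therefore maps $\CC(Y_1)$ into $\Frac(R[[t]])$.

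Write $s=a_0\,(da_1\wedge\dots\wedge da_k)^N$ with rational functions $a_i$, and put
$$\Psi^*s=\Psi(a_0)\,\det\left(\frac{\partial\Psi(a_i)}{\partial x_j}\right)^N\in\Frac(R[[t]]).$$
By the chain rule this does not depend on the chosen expression for $s$.

Let $\mathfrak p$ be a prime of height one in the regular ring $R[[t]]$. Since $\pi$ is proper and birational, the dominant morphism $\Spec R[[t]]_{\mathfrak p}\to\Spec B$ lifts to $Y'$. The image $y'$ of the closed point lies in $\pi^{-1}(V)$. As $Y'$ is smooth and $s$ is regular at $y'$, we can choose all the $a_i$ in $\cO_{Y',y'}$. Then $\Psi(a_i)\in R[[t]]_{\mathfrak p}$. The derivations $\partial/\partial x_j$ preserve this ring, so $\Psi^*s\in R[[t]]_{\mathfrak p}$.

This holds for every $\mathfrak p$, so $\Psi^*s\in R[[t]]$. Its coefficient of $t$ is $L_vs/(dx_1\wedge\dots\wedge dx_k)^N$, which proves Step 2.

\medskip
\emph{Step 3. Conclusion.}

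By \cite{BCHM} the algebra $\bigoplus_N\pi_*\cO(NK_{Y'})$ is finitely generated. Its Proj is the canonical modification $Y_c\to Y_1$, which has canonical singularities and does not depend on $Y'$. We may assume that $Y'$ dominates $Y_c$. Then $\pi_1(Y')=\pi_1(Y_c)$ by \cite{Ta}, so $\UU$ descends to $Y_c$.

Take $V\subset Y_1$ affine and $N$ sufficiently divisible. Over $V$, the sections of $NK_{Y'}$ are those of the relatively very ample line bundle $NK_{Y_c}$. Let $s,s'$ be two of them. By Step 2, $L_\varphi s$ and $L_\varphi s'$ are holomorphic on a big open subset of the preimage of $V$ in $Y_c$. By normality they are holomorphic on the whole preimage. Therefore
$$\varphi(s'/s)=\frac{L_\varphi s'}{s}-\frac{s'}{s}\cdot\frac{L_\varphi s}{s}$$
is holomorphic on the open set $\{s\ne0\}\subset Y_c$. The quotients $s'/s$ and the functions on $V$ generate the coordinate ring of this open set. Hence $\varphi$ is a section of $T_{Y_c}\otimes\UU$.

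Finally, let $\rho:M\to Y_c$ be the functorial resolution. It satisfies $\rho_*T_M=T_{Y_c}$ \cite[Corollary 4.7]{GKK}. By the projection formula, $\varphi$ lifts to $M$.
\end{proof}

The manifold $M$ is not uniruled, since it is generically finite over $Y$. Composing $p$ with a projection, we now replace $\UU$ by an irreducible factor on $M$ on which $\varphi$ has a nonzero component.

\begin{Lemma}\label{lem-split}
Let $M$ be a projective manifold which is not uniruled, $\UU$ an irreducible unitary local system of rank $r$, and $\varphi:\UU^\vee\otimes\cO_M\to T_M$ a nonzero map. Then there is a holomorphic form $\alpha\in H^0(M,\Omega_M\otimes\UU^\vee)$ with $\alpha\circ\varphi=\mathrm{id}$.
\end{Lemma}

\begin{proof}
The bundle $\UU^\vee\otimes\cO_M$ is stable of degree zero. If $\varphi$ had a kernel, its image would have positive degree, contradicting Theorem \ref{miyaoka}. So $\bigwedge^r\varphi$ is a nonzero section of $\bigwedge^rT_M\otimes\det\UU$. It has no zeros by Theorem \ref{foliations}(1). Thus $\varphi$ is an isomorphism onto a subbundle, which is a direct summand by Theorem \ref{foliations}(2).
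\end{proof}

The next result is a twisted version of the classical fact that a vector field which lifts to an ample line bundle pairs to zero with all holomorphic $1$-forms (cf.\ \cite{CL}).

\begin{Theorem}\label{thm-vanishing}
A derivation $\delta:\cO_Y\to\cV$ which acts on an ample line bundle $A$ is zero.
\end{Theorem}

\begin{proof}
Suppose that $\delta\ne0$, and construct $M$, $\UU$, $\varphi$ and $\alpha$ as above. Choose a smooth hermitian metric on the pullback of $A$ to $M$. For a local generator $a$ of $A$ on $Y$, put
$$u=p\bigl(\delta_A(a)/a\bigr)-\iota_\varphi\,\partial\log|a|^2 .$$
The first term extends holomorphically to the preimage in $M$ of the domain of $a$, by Step 1 above. If $a$ is multiplied by a unit $e$, both terms change by $\varphi(e)/e$. So $u$ is a global smooth section of $\UU$ on $M$. It satisfies
$$\bar\partial u=\iota_\varphi\Theta,\qquad\text{where }\Theta=\bar\partial\partial\log|a|^2$$
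is the curvature form.

The form $\alpha\wedge\Theta^k$ vanishes for degree reasons. Contracting it with $\varphi$ and pairing $\UU$ with $\UU^\vee$, we get
$$r\,\Theta^k=k\,\alpha\wedge\iota_\varphi\Theta\wedge\Theta^{k-1}=-k\,\bar\partial\bigl(\langle\alpha,u\rangle\wedge\Theta^{k-1}\bigr).$$
The form in parentheses has type $(k,k-1)$, so Stokes' theorem gives $\int_M\Theta^k=0$. But this integral is a nonzero multiple of $(A^k)>0$, a contradiction.
\end{proof}

\begin{Theorem}\label{thm-abelian}
If there is a nonzero derivation $\cO_Y\to\cV$, then conclusion (2) of Theorem \ref{main2} holds.
\end{Theorem}

\begin{proof}
The image $\cG\subset T_M$ of $\varphi$ is a unitary flat subbundle, so Theorem \ref{foliations}(3) applies. By Stein factorization, a finite \'etale cover of $M$ is again a resolution of a quasi-\'etale cover of $Y$. We replace $M$ by the cover given by that theorem. We replace $\UU$ by an irreducible factor of its pullback, and $\varphi$, $\alpha$, $\cG$ by the corresponding components. After shrinking the base we get a smooth projective morphism $h:Y^*\to Z$, with $Y^*\subset M$ open and $Z$ smooth. Its fibres $A_{2,z}$ are abelian varieties and $\cG$ is tangent to them.

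The restriction of $\cG$ to $A_{2,z}$ is a subbundle of degree zero of a trivial bundle, so it is trivial. Holomorphic sections of a unitary flat bundle on a compact manifold are flat. Hence $\UU$ is trivial on the fibres, and $\UU|_{Y^*}=h^*\UU_Z$ for an irreducible unitary local system $\UU_Z$.

The form $\alpha$ is closed, being holomorphic with unitary flat coefficients on a compact K\"ahler manifold. Restricting it to the fibres gives a map of local systems $\UU_Z\to R^1h_*\CC$ with values in $H^{1,0}$. This map is injective because $\alpha\circ\varphi=\mathrm{id}$ and $\cG$ is vertical.

On a dense Zariski open subset $Y^{**}\subset Y^*$, the local system $\UU$ lies in the pullback of $\HH_\CC$ with type $(0,1)$. Shrinking $Z$, we can assume that $Y^{**}\to Z$ is a topological fibre bundle with connected fibres. Every conjugate $\UU^\sigma$ is trivial on these fibres, and hence so is $\WW(\UU)$. By the theorem of the fixed part, the Hodge filtration of $\WW(\UU)$ is constant along the fibres. So $\WW(\UU)$ descends to a polarizable variation of weight one on $Z$, with an invariant lattice. Let $A_1\to Z$ be the abelian scheme with this variation as its $H^1$. Then (a) holds by construction, and (b) holds with the local system $\UU_Z$.
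\end{proof}

\section{Some examples}\label{sec-examples}

\begin{proof}[Proof of Theorem \ref{main3}]
Let $K=\QQ(i,\sqrt2)$. Let $\tau_1,\tau_2:K\to\CC$ be the embeddings fixing $i$, with $\tau_1(\sqrt2)>0>\tau_2(\sqrt2)$. Consider the hermitian planes
$$E=\bigl(K^2,\operatorname{diag}(1,-\sqrt2)\bigr),\qquad N=\bigl(Ke_1\oplus Ke_2,\operatorname{diag}(1,\sqrt2)\bigr),$$
and write $E_a$, $N_a$ for their extensions of scalars along $\tau_a$. Then $E_1$ and $N_2$ have signature $(1,1)$, while $E_2$ and $N_1$ are positive definite.

Choose torsion free subgroups of finite index $\Gamma\subset SU(E,\cO_K)$ and $\Gamma'\subset SU(N,\cO_K)$. They act freely on the discs of negative lines $\ell\subset E_1$ and $\ell'\subset N_2$. The forms are anisotropic over $K$, so the quotients $C$ and $C'$ are compact curves, of genus at least $2$.

Put $V=E\otimes_KN$, with its hermitian form $\langle\ ,\ \rangle$ and its standard $\cO_K$-lattice. We have
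$$V\otimes_\QQ\RR=(E_1\otimes N_1)\oplus(E_2\otimes N_2).$$
A pair $(\ell,\ell')$ determines the maximal negative subspace
$$P=(\ell\otimes N_1)\oplus(E_2\otimes\ell').$$
Let $J$ be multiplication by $-i$ on $P$ and by $i$ on $P^\perp$. These complex structures vary holomorphically and are polarized by $\operatorname{Tr}_{K/\QQ}(i\langle\ ,\ \rangle)$. The construction is equivariant under $\Gamma\times\Gamma'$, so it gives a polarized abelian scheme $\cX\to C\times C'$ of relative dimension $8$. We regard $\cX\to C'$ as a smooth projective family with fibres $X_t$.

Let $0\in C'$ be the image of $\ell'=\CC e_2$. For this $\ell'$ and every $\ell$, the real spans of $E\otimes e_1$ and $E\otimes e_2$ are stable under $J$. Hence $X_0=\mathcal A_1\times_C\mathcal A_2$, where each $\mathcal A_j\to C$ is an abelian scheme of relative dimension $4$. Put $X=X_0$ and $Y=\mathcal A_2$, and let $g$ be the projection.

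Assertion (1) holds since neither $C$ nor the fibres of $Y\to C$ contain rational curves.

For (2), note that quasi-\'etale covers of the smooth variety $Y$ are \'etale. An abelian factor would give a subgroup of finite index in $\pi_1(Y)=\cO_K^2\rtimes\Gamma$ with nontrivial centre. Subgroups of finite index in $\Gamma$ have trivial centre. So a central element lies in $\cO_K^2$ and is fixed by some $\gamma\in\Gamma\setminus\{1\}$. But $\gamma$ is hyperbolic in $SU(E_1)$, so $1$ is not an eigenvalue. The central element is therefore trivial.

For (3), suppose that $g$ extends over the germ $(C',0)$. The extension is a smooth morphism. So a fibre $F$ of $g$ deforms to a submanifold $F_t\subset X_t$ for all small $t$. The map $\pi_1(F_t)\to\pi_1(C)$ is trivial, so $F_t\to C$ lifts to the disc and is constant. Thus $F_t$ lies in one abelian variety of our family. The image of $H_1(F_t,\QQ)\to V$ is then a Hodge substructure, and by continuity it equals $E\otimes e_1$. So $E_2\otimes e_1$ is stable under $J$. This means that the positive line $\CC e_1\subset N_2$ is orthogonal to $\ell'$, that is, $\ell'=\CC e_2$. This is false for small $t\ne0$.
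\end{proof}

\begin{Remark}
We can cut $\cX$ by three general very ample divisors. This gives an example with the same base $Y$ and with curves as general fibres. The proof of (3) applies near a smooth fibre $F$, since $H_1(F,\QQ)\to E\otimes e_1$ is surjective by the Lefschetz theorem.
\end{Remark}

\begin{Remark}
Theorem \ref{main2} fails if $Y$ is only assumed to be normal. Let $H$ be very ample on a smooth surface of general type, and let $D\in|H|$ and $D'\in|2H|$ be general. Let $X$ be the blow-up of $D\cap D'$. The free linear system $|\tilde D+H|$ contracts exactly the strict transform $\tilde D$. Let $g:X\to Y$ be this contraction, with $Y$ normal. As $D$ has positive genus, $\chi(\cO_Y)>\chi(\cO_X)$.

Now move one of the blown-up points off $D$, and suppose that $g$ extends. An irreducible curve contracted by $g_t$ lies near $\tilde D$, so its class is $m[\tilde D]$ with $m>0$. It is distinct from the new strict transform of $D$ and has intersection number $m(1-H^2)<0$ with it, which is absurd. So $g_t$ is an isomorphism for small $t\neq 0$. This contradicts the constancy of $\chi(\cO)$ in flat families.
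\end{Remark}

\section{Corollaries}\label{sec-cor}

\begin{proof}[Proof of Theorem \ref{main1}]
If $g$ extends with $\cY$ projective, we pull back a relatively ample line bundle. The converse follows from Theorem \ref{thm-vanishing} and Proposition \ref{prop-obs}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
If (1) fails, Proposition \ref{prop-obs}(1) gives a nonzero derivation $\cO_Y\to\cV$, and Theorem \ref{thm-abelian} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-stable}]
Suppose that there is a nonzero derivation $\delta:\cO_Y\to\cV$. We derive a contradiction in each case, using the notation of Section \ref{sec-geometry}.

In case (1), $M$ is of general type, so it cannot be fibred in abelian varieties of positive dimension.

In case (2), consider the Leray spectral sequence of $g$. The differential $H^1(Y,\cV)\to H^3(Y,\cO_Y)$ vanishes by Lemma \ref{lem-V}. So $H^1(Y,\cV)$ is a subquotient of $H^2(X,\cO_X)/H^2(Y,\cO_Y)=0$. If $e_{ij}$ are transition functions of an ample line bundle $A$, the cocycle $\delta(e_{ij})/e_{ij}$ is therefore a coboundary. Thus $\delta$ acts on $A$, contradicting Theorem \ref{thm-vanishing}.

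In case (3), $\pi_1(M)$ is finite, as it is a quotient of a subgroup of $\pi_1(Y_\reg)$. Then $\alpha$ gives a nonzero holomorphic $1$-form on a simply connected projective manifold, which is impossible.

In case (4), Lemma \ref{lem-split} applies on $Y$ itself. So $T_Y$ has a nonzero flat direct summand, and $c_k(Y)=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-product}]
Let $M$, $\UU$ and $h$ be as in the proof of Theorem \ref{thm-abelian}. We claim that $\UU$ has finite monodromy. If $h^1(F_y,\cO)\le3$, this follows from Lemma \ref{lem-eight} applied to the pullback of $\HH$. Suppose that $\dim Y\le4$. If the base of $h$ is a point, then $\UU$ is trivial. Otherwise $R^1h_*\ZZ$ has rank at most $6$, and we apply Lemma \ref{lem-eight} to it.

After a further \'etale cover of $M$, the local system $\UU$ is trivial. Let $\tilde Y$ be the quasi-\'etale cover of $Y$ resolved by $M$. Then $\varphi$ gives a nonzero vector field on $\tilde Y$, so $A_2=\operatorname{Aut}^0(\tilde Y)$ has positive dimension. It is an abelian variety by Chevalley's theorem, because $\tilde Y$ is not uniruled. By the Nishi--Matsumura theorem (see \cite{Br}), a normal projective variety with a faithful action of $A_2$ has a finite \'etale cover of the form $Z\times A_2$. We replace $\tilde Y$ by this cover.

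The trivial local system $\UU$ gives a nonzero monodromy invariant class in $H^1(F_y,\CC)$. By the global invariant cycle theorem \cite{De1}, this class comes from a resolution of the main component of $X\times_Y\tilde Y$. The Albanese map of that resolution is therefore nonconstant on the general fibre.
\end{proof}

\section{Appendix. Extending a fibration}

Here we prove Proposition \ref{prop-obs}. Choose Artinian quotients $R_j$ of $\cO_{S,0}$, cofinal with the quotients by powers of the maximal ideal, such that $R_0=\CC$ and each $R_{j+1}\to R_j$ has a one-dimensional kernel $\CC t_j$. Let $\cX_j$ be the restriction of $\cX$ to $\Spec R_j$. Its structure sheaf is a sheaf on $X$, and we put $B_j=g_*\cO_{\cX_j}$.

We say that $g$ \emph{lifts to order $j$} if $B_j$ is flat over $R_j$ and $B_j\otimes_{R_j}\CC=\cO_Y$. In that case $\cY_j=(Y,B_j)$ is a deformation of $Y$ and $g$ extends to $\cX_j\to\cY_j$.

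\medskip
\emph{Formal extension in case (1).}
Suppose that $g$ lifts to order $j$. Multiplication by $t_j$ gives an exact sequence $0\to\cO_X\to\cO_{\cX_{j+1}}\to\cO_{\cX_j}\to0$, and hence
$$0\to\cO_Y\to B_{j+1}\to B_j\to\cV .$$
The last map sends a function to the cocycle of differences of its local lifts. It satisfies the Leibniz rule and is linear over $R_j$. The maximal ideal of $R_j$ kills $\cV$, so the map factors through a derivation $\delta:\cO_Y\to\cV$.

If $\delta=0$, then $B_{j+1}\to B_j$ is surjective with kernel $t_jB_{j+1}\cong\cO_Y$. By the local criterion of flatness, $g$ lifts to order $j+1$. In case (1) we therefore get compatible lifts to all orders.

\medskip
\emph{Formal extension in case (2).}
Let $(\cL_n)$ be a compatible system of line bundles on the $\cX_n$ with $\cL_0=g^*A$. Assume inductively that $g$ lifts to order $j$ and that $\cL_j$ is the pullback of a line bundle on $\cY_j$. The connecting map of
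$$0\to g^*A\to\cL_{j+1}\to\cL_j\to0$$
factors through a map $\delta_A:A\to A\otimes\cV$, and the Leibniz rule shows that this is an action of $\delta$ on $A$. By hypothesis $\delta=0$. So $g$ lifts to order $j+1$, and $\delta_A$ is multiplication by a section $w\in H^0(Y,\cV)$.

By Lemma \ref{lem-V} and the Leray spectral sequence, $w$ is the image of a class $c\in H^1(X,\CC)$. Lift $t_j$ to $\tilde t_j\in\cO_{S,0}$. The cocycles $\exp(\pm\tilde t_jc)$ define compatible line bundles on all the $\cX_n$, trivial for $n\le j$. Tensoring $(\cL_n)$ with one of these two systems replaces $w$ by $0$.

After this change, local generators of $g_*\cL_j$ lift to sections of $g_*\cL_{j+1}$. These sections trivialize $\cL_{j+1}$ locally over $Y$. So $\cL_{j+1}$ is the pullback of a line bundle on $\cY_{j+1}$. Later changes do not affect lower orders. We thus get compatible lifts of both $g$ and $A$ to all orders.

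\medskip
\emph{Convergence.}
In case (1), let $\cY_T\to T$ be a versal deformation of $Y$ \cite{Gr}. In case (2), embed $Y$ by a very ample power of $A$ with vanishing $H^1$, and let $\cY_T\to T$ be the universal family over the Hilbert scheme. Sections of this power of $A$ lift compatibly to all the $\cY_j$. So in both cases the $\cY_j$ are induced by compatible maps $\Spec R_j\to T$.

The morphisms from the fibres of $\cX$ to the fibres of $\cY_T$ are parametrized by a complex space $\mathcal H$ over $S\times T$, open in a relative Douady space \cite{Po}. Our lifts define a formal section of $\mathcal H\to S$ through the point $[g]$. By Artin's approximation theorem \cite{Ar}, there is a holomorphic section through $[g]$. It gives the required morphism $\cX\to\cY$. \qed

\end{document}
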